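# Magnitude homology of compact sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnitude homology categorifies the magnitude of a finite metric space, but for infinite spaces its groups have infinite rank. We construct a stochastic magnitude homology for compact subsets of Euclidean space, or of any finite-dimensional subspace of $L_1$, whose Betti numbers are finite real numbers depending continuously on the set. For every compact set, its regularized Euler characteristic is the magnitude defined by finitely additive weightings. This is the usual magnitude for finite sets and for all Lipschitz domains in $\ell_1^d$. The higher Betti numbers of a Euclidean set vanish exactly when it is convex, and the Euler characteristic is then a linear combination of all the intrinsic volumes.

## 1 Introduction

The magnitude of a finite metric space $X$, defined by Leinster [Lei13], is the sum of the entries of the inverse of the matrix $(e^{-d(x,y)})$. It is usually studied at all scales at once, as a function $t\mapsto \mathrm{Mag}(tX)$. When these matrices are positive definite, as they are in Euclidean space, magnitude extends to compact spaces. One takes the supremum over finite subsets, or equivalently [Mec13] sets
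$$\frac1{\mathrm{Mag}(tX)}=\inf_v\iint e^{-t\,d(x,y)}\,dv(x)\,dv(y),\tag{1.1}$$
where $v$ runs over the signed measures on $X$ of total mass $1$.

Two hopes have guided much of the work on this invariant. The first is that it is an Euler characteristic. For finite spaces this is true: extending work of Hepworth and Willerton [HW17] on graphs, Leinster and Shulman [LS21] defined groups $H_{n,\ell}(X)$ whose graded Euler characteristic is the magnitude. They asked whether the magnitude of an infinite space can also be recovered from homology, and whether the groups can be given a structure that assigns them a finite size [LS21, §8]. The groups themselves are not promising, since for a convex Euclidean set they vanish in positive degree [KY21, Jub18]. The lack of a categorification theorem is noted again in [DL24], and Hashimoto [Has26] has recently explored a measure-theoretic approach.

The second hope was the conjecture of Leinster and Willerton [LW13] that the magnitude of a convex set is a linear combination of its intrinsic volumes. Barceló and Carbery [BC18] disproved it.

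The two are connected. A Mayer–Vietoris sequence makes an Euler characteristic satisfy inclusion–exclusion, and by Hadwiger's theorem this would make the magnitude of a convex set a combination of intrinsic volumes. So no homology theory with such a sequence can categorify (1.1) for all Euclidean sets (Remark 6.4). We show that both hopes are realized after one change to (1.1): we let $v$ be only *finitely* additive, on the cells of generic hyperplane arrangements. We call the result the **outer magnitude** $\mathrm{Mag}^+$. Whereas $\mathrm{Mag}$ is a limit of magnitudes of finite subsets, $\mathrm{Mag}^+$ is a limit of magnitudes of finite quotients.

The homology theory is defined as follows. A Poisson process supplies hyperplanes, each with a bound on how often it may be crossed. The tuples of points of $X$ that obey all the bounds form a random simplicial set, in which a tuple of length $\ell$ is present with probability $e^{-t\ell}$. Its homology is the **stochastic magnitude homology** of $X$, and its expected ranks are the Betti numbers $b_n(tX)$. For finite $X$, the groups of [LS21] give the first page of a spectral sequence converging to this homology. For every compact $X$, the numbers $b_n(tX)$ are finite and locally Lipschitz in the Hausdorff metric.

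Our main result, Theorem 6.1, is that **for every compact set and at every scale, the regularized Euler characteristic of stochastic magnitude homology is the outer magnitude**. The regularization consists in using finitely many hyperplanes and letting their number tend to infinity. We also determine exactly when, for a Euclidean set, the series $\sum(-1)^nb_n(tX)$ converges in the Novikov sense used in [LS21], and prove that its sum is then the outer magnitude (Theorem 6.7 and Corollary 6.10). For a convex Euclidean set $K$ the higher homology vanishes, and
$$\mathrm{Mag}^+(tK)=b_0(tK)=\sum_{j=0}^d\frac{\kappa_j}{4^j}\,V_j(K)\,t^j,$$
where $V_j$ is the $j$th intrinsic volume and $\kappa_j$ is the volume of the unit $j$-ball. This has the form conjectured in [LW13], with different constants.

The two magnitudes always agree up to a bounded factor. They are equal for finite sets, for generic compact sets in the sense of Baire, and for all Lipschitz domains in $\ell_1^d$. In those cases we obtain a categorification of the usual magnitude. For Euclidean bodies we do not, and the obstruction above explains why.

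Several ingredients have precedents. If our bounds are replaced by one exponentially distributed bound on total length, the result is Otter's blurred magnitude homology [Ott22], and the expected Euler characteristic is the persistent magnitude of Govc and Hepworth [GH21]. Koizumi [Koi26], following joint work with Liu [KL26], grades magnitude chains by hyperplane crossings to compute the magnitude homology of tope graphs. The interpretation of $e^{-d(x,y)}$ through Poisson hyperplanes is classical [SW08]. Finally, the polynomial displayed above is Meckes's upper bound for $\mathrm{Mag}(tK)$ [Mec20, Mec23], and its $\ell_1$ version is the formula of Leinster and Meckes for convex bodies [LM17].

Section 2 introduces outer magnitude and compares it with the usual one. Section 3 defines the homology, and Section 4 shows that it detects convexity. In Section 5 we discuss how to sum the Betti numbers, and in Section 6 we prove the categorification theorems. Section 7 lists some questions.

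## 2 Magnitudes of compact sets

We work in $\mathbb R^d$ with a norm of the form
$$\|x\|=\int_{S^{d-1}}|\langle u,x\rangle|\,d\sigma(u),\tag{2.1}$$
where $\sigma$ is a finite even Borel measure. These are the finite-dimensional subspaces of $L_1$, and they are exactly the finite-dimensional normed spaces that are positive definite [Mec13, Mec23]. For Euclidean space $\ell_2^d$ the measure $\sigma$ is rotation invariant. For $\ell_1^d$ it has mass $\frac12$ at each $\pm e_i$.

Throughout, $X$ is a nonempty compact subset of $\mathbb R^d$. We write $\#$ for cardinality and $|\cdot|$ for Euclidean norms. The Hausdorff distance $\mathrm{dist}_H$ and the closed $r$-neighborhood $X^r$ are Euclidean.

Fix $R$ so large that all sets under discussion lie in $\{|x|<R\}$, and let $\mathcal H=S^{d-1}\times[-R,R]$. We regard $h=(u,a)\in\mathcal H$ as the half-space $\{\langle u,x\rangle>a\}$, with boundary $\partial h$ and indicator function $h(x)\in\{0,1\}$. Its **reverse** is $(-u,-a)$. Let $\mu$ be the product of $\sigma$ with Lebesgue measure, and put $W=\mu(\mathcal H)$. Then $\mu$ is invariant under reversal, and (2.1) says that
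$$\mu\{h: h(x)\ne h(x')\}=\|x-x'\|.\tag{2.2}$$

**Definition 2.3.** An **arrangement** of size $m$ is a tuple $\omega=(h_1,\dots,h_m)\in\mathcal H^m$. Put $\omega(x)=(h_1(x),\dots,h_m(x))$ and
$$X_\omega=\omega(X)\subseteq\{0,1\}^m.$$
The fibers of $x\mapsto\omega(x)$ are the **cells**. Making all the defining inequalities strict, or all weak, gives the **open** and **closed** cells. We call $\omega$ **generic** for $X$ if, whenever a closed cell meets $X$, so does the corresponding open cell.

If $\omega$ is generic, then $\#X_\omega\le(m+1)^d$, by the usual bound on the number of open cells. Reversing a half-space then preserves genericity and merely flips one coordinate of $X_\omega$. A **random arrangement** consists of independent half-spaces with law $\mu/W$.

**Lemma 2.4.** *A random arrangement $\omega$ of size $m$ is almost surely generic for $X$, and*
$$\mathbb P(X_\omega\ne X'_\omega)\le 2^m m\,\mathrm{dist}_H(X,X')/R.$$

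*Proof.* Assume $m\ge1$. For $y\in\{0,1\}^m$ put
$$g_y(X)=\max_{x\in X}\min_i\,(2y_i-1)(\langle u_i,x\rangle-a_i).$$
The open cell $y$ meets $X$ when $g_y(X)>0$, and the closed cell does when $g_y(X)\ge0$. Also $|g_y(X)-g_y(X')|\le\mathrm{dist}_H(X,X')$. Both claims therefore follow from the estimate $\mathbb P(|g_y(X)|\le\varepsilon)\le m\varepsilon/R$.

To prove the estimate, fix the $u_i$. Moving $(a_i)$ with velocity $(1-2y_i)$ increases $g_y$ at unit speed. The cube $[-R,R]^m$ is swept out, with Jacobian $1$, by such trajectories starting from $m$ of its facets. Hence $\{|g_y|\le\varepsilon\}$ has volume at most $2\varepsilon\, m(2R)^{m-1}$. ∎

Since $g_y$ is continuous in $\omega$, the proof also shows that $X_\omega$ is a measurable function of $\omega$, up to null sets.

For $v\colon\{0,1\}^m\to\mathbb R$ and $S\subseteq\{1,\dots,m\}$, the **marginal** $v_S$ is the function on $\{0,1\}^S$ obtained by summing out the other coordinates.

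**Definition 2.5.** A **charge** $v$ on $X$ assigns, measurably, a function $v(\omega)\colon X_\omega\to\mathbb R$ to almost every arrangement $\omega$ of each size. We require, almost everywhere, that permuting $\omega$ permutes the coordinates of $v(\omega)$, and that deleting half-spaces replaces $v(\omega)$ by its marginal. The **mass** of $v$ is its value on the empty arrangement. Its **energy** at scale $t>0$ is
$$\mathcal E_t(v)=\sum_{m\ge0}e^{-tW}\frac{(tW)^m}{m!}\,\mathbb E\,|v(\omega_m)|^2,$$
where $\omega_m$ is a random arrangement of size $m$.

Thus the energy is the expected sum of the squared charges of the cells, for a Poisson process of half-spaces with intensity $t\mu$.

**Example 2.6.** A signed measure $v$ on $X$ defines a charge. By (2.2),
$$\mathbb E|v(\omega_m)|^2=\iint(1-\|x-x'\|/W)^m\,dv(x)\,dv(x'),$$
so its energy is the double integral in (1.1).

**Example 2.7.** Let $X$ be a convex polygon in the Euclidean plane. To each cell $C$ meeting $X$, assign the number of vertices of $C\cap X$, minus $4$. A generic cut creates four new vertices, so this is a charge. It has finite energy, although it takes the value $-1$ on arbitrarily small triangles.

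**Definition 2.8.** The **outer magnitude** of $X$ at scale $t$ is given by
$$1/\mathrm{Mag}^+(tX)=\inf\{\mathcal E_t(v): v\text{ is a charge on }X\text{ of mass }1\}.$$

This does not depend on $R$, since enlarging $R$ only adds half-spaces that do not cut $X$.

We next express outer magnitude through the finite spaces $X_\omega$. Let $\delta$ be the Hamming distance on $\{0,1\}^m$, let $0\le s<1$, and put $Z_s(y,y')=s^{\delta(y,y')}$. If $J$ is the $2\times2$ matrix of ones, then $Z_s=(sJ+(1-s)I)^{\otimes m}$. Hence
$$v^{\mathsf T}Z_sv'=\sum_{S}(1-s)^{\#S}s^{m-\#S}\langle v_S,v'_S\rangle,\tag{2.9}$$
and $Z_s$ is positive definite. For nonempty $Y\subseteq\{0,1\}^m$, let $\mathrm{Mag}(Y;s)$ be the sum of the entries of the inverse of $Z_s|_{Y\times Y}$. By the Cauchy–Schwarz inequality,
$$1/\mathrm{Mag}(Y;s)=\min\Big\{v^{\mathsf T}Z_sv: v\in\mathbb R^Y,\ \sum_y v(y)=1\Big\},\tag{2.10}$$
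and the minimizer is unique. The minimum lies between $s^m$ and $1$.

From now on, given $t>0$, we write $s_m=1-tW/m$ for $m>tW$.

**Theorem 2.11.** *As $m\to\infty$, the random variables $\mathrm{Mag}(X_{\omega_m};s_m)$ are uniformly bounded and converge in $L^1$ to $\mathrm{Mag}^+(tX)$.*

*Proof.* Take $\omega_m=(h_1,\dots,h_m)$ from a single independent sequence. Put $\theta=1/\mathrm{Mag}^+(tX)$ and $\theta_m=1/\mathrm{Mag}(X_{\omega_m};s_m)$. Since $s_m^m\le\theta_m\le1$ and $s_m^m\to e^{-tW}$, it is enough to prove that $\theta_m\to\theta$ in $L^1$. The weights $w_{mj}=\binom mj(1-s_m)^js_m^{m-j}$ satisfy
$$w_{mj}\le (tW)^j/j!,\qquad w_{mj}\to e^{-tW}(tW)^j/j!.$$

Let $v$ be a charge of mass $1$ and finite energy. Using $v(\omega_m)$ in (2.10) gives
$$\theta_m\le\sum_jw_{mj}U_{mj},\qquad U_{mj}=\binom mj^{-1}\sum_{\#S=j}\big|v((h_i)_{i\in S})\big|^2.$$
By the law of large numbers for U-statistics with integrable kernel, $U_{mj}$ converges in $L^1$ to its mean $\mathbb E|v(\omega_j)|^2$. By dominated convergence in $j$, the sum converges in $L^1$ to $\mathcal E_t(v)$. Thus $\mathbb E(\theta_m-\theta)_+\to0$, and it remains to prove that $\liminf\mathbb E\theta_m\ge\theta$.

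Let $f_{mj}$ be the marginal, on the first $j$ coordinates, of the minimizer in (2.10) for $X_{\omega_m}$. The minimizer is unique, hence equivariant under permutations, so
$$\mathbb E\theta_m=\sum_jw_{mj}\,\mathbb E|f_{mj}|^2.$$
For fixed $j$ the $f_{mj}$ are therefore bounded in $L^2$. Pass to a subsequence along which $\mathbb E\theta_m$ tends to its lower limit and each $f_{mj}$ converges weakly, say to $f_j$.

Now $f_{mj}$ is invariant under permutations of $h_{j+1},\dots,h_m$, so $f_j$ is invariant under every finite permutation of $h_{j+1},h_{j+2},\dots$. By the Hewitt–Savage zero–one law and Fubini's theorem, $f_j$ depends only on $\omega_j$. The conditions on support, permutations, marginals and mass are closed affine conditions, so they pass to weak limits. Hence $(f_j)$ is a charge on $X$ of mass $1$. By weak lower semicontinuity of the norm and Fatou's lemma, its energy is at most $\liminf\mathbb E\theta_m$. ∎

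**Theorem 2.12.** *Fix $t>0$.*

1. *We have $\mathrm{Mag}(tX)\le\mathrm{Mag}^+(tX)\le C\,\mathrm{Mag}(tX)$, where $C$ depends only on the normed space.*
2. *Outer magnitude is monotone under inclusion, and $\mathrm{Mag}^+(tX^r)\to\mathrm{Mag}^+(tX)$ as $r\to0$. It is therefore upper semicontinuous in the Hausdorff metric.*
3. *The compact sets with $\mathrm{Mag}^+(tX)=\mathrm{Mag}(tX)$ form a dense $G_\delta$ containing all finite sets.*

*Proof.* (1) The first inequality follows from Example 2.6. If $v$ has mass $1$, then $1\le(\#X_\omega)^{1/2}|v(\omega)|$. Taking $\omega$ to be Poisson and applying Cauchy–Schwarz gives $\mathrm{Mag}^+(tX)\le\mathbb E\,\#X_\omega$.

Let $F\subseteq X$ be a maximal subset with distances at least $1/t$. The balls of radius $1/t$ about its points cover $X$. The number of hyperplanes meeting one such ball is Poisson with bounded mean, so $\mathbb E\,\#X_\omega\le C_1\#F$. On the other hand, at most $(2k+1)^d$ points of $F$ lie within $k/t$ of a given one. The uniform probability measure on $F$ therefore has energy at most $C_2/\#F$.

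(2) Monotonicity is clear. The charges of finite energy on $X^r$ form a closed subspace of a weighted direct sum of $L^2$ spaces. Choose charges of mass $1$ and nearly minimal energy on $X^{1/k}$, and take a weak limit of a subsequence. The limit is a charge on every $X^r$, with energy at most $\lim_{r\to0}1/\mathrm{Mag}^+(tX^r)$. If $\omega$ is generic for $X$, then $(X^r)_\omega=X_\omega$ for small $r$. So the limit is a charge on $X$.

(3) If $X$ is finite, then almost surely $\omega_m$ eventually separates its points, and $s_m^{\delta(\omega_m(x),\omega_m(x'))}\to e^{-t\|x-x'\|}$. Theorem 2.11 then gives equality. Magnitude is lower semicontinuous [Mec13], so $\mathrm{Mag}^+-\mathrm{Mag}$ is nonnegative and upper semicontinuous, and its zero set is a $G_\delta$. ∎

In $\ell_1^d$ we can say more. A set $X$ has the **segment property** if each $x\in X$ has an open neighborhood $U$ and a vector $z$ such that $(X\cap U)+\varepsilon z\subseteq\operatorname{int}X$ for $0<\varepsilon\le1$. Compact Lipschitz domains have this property, and in particular so do convex bodies.

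**Theorem 2.13.** *For every compact $X\subseteq\ell_1^d$ and $t>0$,*
$$\mathrm{Mag}^+(tX)=\lim_{r\to0}\mathrm{Mag}(tX^r).$$
*If $X$ has the segment property, then $\mathrm{Mag}^+(tX)=\mathrm{Mag}(tX)$.*

*Proof.* The limit is at most $\mathrm{Mag}^+(tX)$ by Theorem 2.12. For the converse, note that each $\partial h_i$ is almost surely perpendicular to a coordinate axis. For $x$ in an open cell of $\omega_m$, put
$$\phi(x)_p=-R+t^{-1}\log(1/s_m)\cdot\#\{i:\partial h_i=\{z:z_p=c\}\text{ for some }c<x_p\}.$$
Then $\phi$ is constant on open cells, and
$$e^{-t\|\phi(x)-\phi(x')\|}=s_m^{\delta(\omega_m(x),\omega_m(x'))}.$$
By the Glivenko–Cantelli theorem, $\phi$ almost surely tends to the identity uniformly on $[-R,R]^d$. So for large $m$ it embeds $X_{\omega_m}$ in $X^r$, and $\mathrm{Mag}(X_{\omega_m};s_m)\le\mathrm{Mag}(tX^r)$. Now apply Theorem 2.11.

For the second claim, let $\mathcal S$ be the reproducing kernel Hilbert space of $e^{-t\|x-x'\|}$ on $\mathbb R^d$. By [Mec15, §4], $\mathrm{Mag}(tX)$ is the infimum of $\|f\|_{\mathcal S}^2$ over all $f\in\mathcal S$ equal to $1$ on $X$. Taking Fourier transforms shows that $\mathcal S$ consists of the functions whose derivatives of order at most one in each variable lie in $L^2$. Thus $C_c^\infty$ functions are multipliers of $\mathcal S$, and translation is strongly continuous.

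Let $f=1$ on $X$, and choose $\psi\in C_c^\infty$ equal to $1$ near $X$. Cover $X$ by finitely many sets $U_p$, with vectors $z_p$ as in the segment property. A partition of unity gives $f-\psi=g_0+\sum g_p$, where $g_0$ vanishes near $X$, and $g_p$ vanishes on $X$ and has compact support in $U_p$. For small $\varepsilon>0$, the translate $g_p(\,\cdot+\varepsilon z_p)$ vanishes near $X$. Hence $f$ is a limit in $\mathcal S$ of functions equal to $1$ near $X$, and $\lim_{r\to0}\mathrm{Mag}(tX^r)\le\mathrm{Mag}(tX)$. ∎

Some hypothesis is needed for the last claim: Pendyala [Pen26] gives a compact convex subset of $\ell_1^3$ at which magnitude is not upper semicontinuous.

## 3 Stochastic magnitude homology

For a tuple $\mathbf x=(x_0,\dots,x_n)$ and a half-space $h$, let $c_h(\mathbf x)$ be the number of $i$ with $h(x_{i-1})\ne h(x_i)$. By (2.2), the integral $\int c_h(\mathbf x)\,d\mu(h)$ is the **length** $\sum\|x_i-x_{i-1}\|$ of $\mathbf x$.

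**Definition 3.1.** A **barrier** is a pair $(h,k)$, where $h\in\mathcal H$ and $k\in\mathbb N$ is its **level**. A tuple $\mathbf x$ **respects** it if
$$c_h(\mathbf x)=0\quad\text{when }k=0,\qquad h(x_0)+c_h(\mathbf x)\le k\quad\text{when }k\ge1.$$
A **barrier system** $\Pi$ is a family of barriers with finitely many of each level. A tuple is **admissible** if it respects all of them. We write $N_\Pi X$ for the simplicial set of admissible tuples in $X$, and $H_n(X;\Pi)$ for its integral homology.

Here $h(x_0)+c_h(\mathbf x)$ is the number of changes in the sequence $0,h(x_0),\dots,h(x_n)$. So deleting or repeating an entry does preserve admissibility.

**Definition 3.2.** Let $\Pi_t$ be the random barrier system whose levels are independent Poisson processes on $\mathcal H$, with intensity $t\mu/2$ at level $0$ and $t\mu$ at each positive level. The random groups $H_n(X;\Pi_t)$ form the **stochastic magnitude homology** of $X$ at scale $t$. Its **Betti numbers** are
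$$b_n(tX)=\mathbb E\operatorname{rk}H_n(X;\Pi_t).$$

These numbers do not depend on $R$. The notation is consistent, since dilating $X$ by $t$ has the same effect as multiplying $\mu$ by $t$. The intensities are chosen for the following reason.

**Lemma 3.3.** *A tuple of length $\ell$ is admissible for $\Pi_t$ with probability $e^{-t\ell}$.*

*Proof.* We may ignore hyperplanes through points of the tuple. If $c_h=0$, no barrier on $h$ is violated. If $c_h=c\ge1$, then level $0$ is violated, and so are $c-1+h(x_0)$ positive levels. Averaged over $h$ and its reverse, the violated barriers have intensity $t(\frac12+c-\frac12)=tc$. Their total number is therefore Poisson with mean $t\ell$. ∎

**Lemma 3.4.** *Let $\omega$ be the arrangement formed by the $M$ barriers of $\Pi$ of level at most $n+1$. Then $H_n(X;\Pi)$ is determined by their levels and by $X_\omega$. If $\omega$ is generic, its rank is at most $(M+1)^{d(n+1)}$.*

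*Proof.* The group $H_n$ involves only tuples with at most $n+2$ entries, and these respect every barrier of level at least $n+2$. So we may discard those barriers. Let $\rho\colon X\to X$ choose one point in each cell that meets $X$. The prism operator
$$(x_0,\dots,x_p)\mapsto\sum_i(-1)^i(x_0,\dots,x_i,\rho x_i,\dots,\rho x_p)$$
preserves admissibility, because it only repeats one cell in the sequence. Hence $N_\Pi X$ has the same homology as $N_\Pi\rho(X)$, which is the simplicial set of admissible tuples in $X_\omega$. The latter has at most $(\#X_\omega)^{n+1}$ simplices of dimension $n$. ∎

**Theorem 3.5.** *The Betti numbers $b_n(tX)$ are finite. For compact subsets of a fixed ball,*
$$|b_n(tX)-b_n(tX')|\le C\,\mathrm{dist}_H(X,X'),$$
*where $C$ is independent of $X$ and $X'$.*

*Proof.* The number $M$ in Lemma 3.4 is Poisson, and given the levels, $\omega$ is a random arrangement. By Lemmas 2.4 and 3.4, we have $b_n\le\mathbb E(M+1)^{d(n+1)}$, and we may take $C=R^{-1}\,\mathbb E\big[2^MM(M+1)^{d(n+1)}\big]$. ∎

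In particular, the Betti numbers of compact sets are determined by those of finite sets. For finite sets we can compare with [LS21]. Recall that $H_{n,\ell}(X)$ is the homology of the complex spanned by the tuples of length $\ell$ with consecutive entries distinct. Its differential is the alternating sum of those deletions that preserve length.

**Theorem 3.6.** *Let $X$ be finite. Filtering by length gives a spectral sequence converging to $H_*(X;\Pi_t)$, whose first page in degree $n$ has expected rank*
$$\sum_\ell\operatorname{rk}H_{n,\ell}(X)\,e^{-t\ell}.$$
*For all large $t$, the series $\sum_n(-1)^nb_n(tX)$ converges absolutely to $\mathrm{Mag}(tX)$.*

*Proof.* The associated graded of the normalized chain complex is the part of the complex of [LS21] spanned by admissible tuples. A deletion that preserves length preserves $x_0$. It also preserves $c_h$ for almost every $h$, since $c_h$ cannot increase and its integral is unchanged. So that complex splits according to $x_0$ and the function $h\mapsto c_h$, modulo null sets. Almost surely each summand is either wholly admissible or wholly inadmissible, and Lemma 3.3 gives the first claim.

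Put $Z=(e^{-t\|x-x'\|})$. By Lemma 3.3, the expected number of nondegenerate $n$-simplices is $\mathbf 1^{\mathsf T}(Z-I)^n\mathbf 1$. For large $t$ this is summable in $n$. The normalized complex is then almost surely finite, and its expected Euler characteristic is $\mathbf 1^{\mathsf T}Z^{-1}\mathbf 1$. ∎

**Example 3.7.** Let $X=\{x,x'\}$ and $\rho=e^{-t\|x-x'\|/2}$. With probability $1-\rho$, a barrier of level $0$ separates the points, and $N_\Pi X=S^0$. Otherwise, let $k$ and $k'$ be the least levels of separating barriers that contain $x$ and $x'$, respectively. Then $N_\Pi X$ is a disc if $k\ne k'$, and the sphere $S^{k-1}$ if $k=k'$. Therefore
$$b_0=2-\rho+\rho(1-\rho)^2,\qquad b_n=\rho^{2n+1}(1-\rho)^2\quad(n\ge1).$$
The alternating sum is $2/(1+\rho^2)$, which is the magnitude.

Note that a single barrier of positive level produces a disc rather than a sphere. This is the purpose of the term $h(x_0)$ in Definition 3.1, and it is what allows the higher homology of a convex set to vanish.

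## 4 Convexity and intrinsic volumes

Fix an arrangement $\omega$ of size $m$, and order $\mathbb Z^m$ coordinatewise. For $\alpha,\beta\in\mathbb Z^m$, a **lift** of $(x_0,\dots,x_n)$ to $[\alpha,\beta]$ is a sequence
$$\alpha\le j_0\le\dots\le j_n\le\beta\qquad\text{with } j_p\equiv\omega(x_p)\pmod 2.$$
Lifts may be chosen one coordinate at a time. They are closed under maxima, so a tuple that has a lift has a greatest one. Let $N_\alpha^\beta X$ be the simplicial set of tuples in $X$ that have a lift.

Respecting a barrier of level $k\ge1$ means having a lift to $[0,k]$ in that coordinate. Respecting one of level $0$ means having a lift to $[0,0]$ or to $[1,1]$. Thus for finite $\Pi$, the simplicial set $N_\Pi X$ is a disjoint union of sets $N_\alpha^\beta X$, one for each cell of the level $0$ barriers that meets $X$.

For an integer $j$, **side $j$** of $h$ is $\{x:h(x)\equiv j \bmod 2\}$; it has an open and a closed version. For $S\subseteq\{1,\dots,m\}$, put $e_S=\sum_{i\in S}e_i$.

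**Lemma 4.1.** *If $K$ is compact and convex and $\omega$ is generic for $K$, then $N_\alpha^\beta K$ is empty or acyclic.*

*Proof.* Assume it is nonempty, and use induction on $\sum(\beta_i-\alpha_i)$. Let $I=\{i:\alpha_i<\beta_i\}$. The vertex set $K'$ consists of the points of $K$ on side $\alpha_i$ of $h_i$ for all $i\notin I$, so it is convex.

If some $x\in K$ has $\omega(x)\equiv\alpha$, then prefixing $x$ to each tuple is a contraction. This includes the case $I=\varnothing$.

Otherwise no lift begins at $\alpha$, so $N_\alpha^\beta K$ is covered by the simplicial subsets $N_{\alpha+e_i}^\beta K$ for $i\in I$. Their intersections are the sets $N_{\alpha+e_S}^\beta K$, which are empty or acyclic by induction. By Mayer–Vietoris, $N_\alpha^\beta K$ has the homology of the nerve of this cover.

For $i\in I$, let $U_i=K'$ if $\beta_i\ge\alpha_i+2$. Otherwise let $U_i$ be the part of $K'$ in the open side $\alpha_i+1$ of $h_i$. By genericity, $N_{\alpha+e_S}^\beta K$ has a vertex exactly when $\bigcap_{i\in S}U_i\neq\varnothing$. Genericity also shows that $K$ misses the closed cell $\alpha \bmod 2$, so the $U_i$ cover $K'$. They are convex and relatively open. Their nerve is therefore homotopy equivalent to $K'$, which is contractible. ∎

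For a compact convex set $K$, put $\Phi_0(K)=1$ and
$$\Phi_j(K)=\frac1{j!}\int\operatorname{vol}_j\big\{(\langle u_1,x\rangle,\dots,\langle u_j,x\rangle):x\in K\big\}\,d\sigma(u_1)\cdots d\sigma(u_j).$$
Thus $j!\,\Phi_j(K)$ is the $\mu^j$-measure of the $j$-tuples of hyperplanes with a common point in $K$. It vanishes for $j>d$.

**Theorem 4.2.** *Let $K$ be compact and convex, and let $\Pi$ be a barrier system whose finite subarrangements are generic for $K$. Then $H_n(K;\Pi)=0$ for $n\ge1$, and $H_0(K;\Pi)$ is free on the cells of the level $0$ barriers that meet $K$. Consequently $b_n(tK)=0$ for $n\ge1$, and*
$$b_0(tK)=\sum_{j=0}^d(t/2)^j\,\Phi_j(K).$$

*Proof.* The description of the homology follows from Lemmas 3.4 and 4.1. To count the cells, we claim that for almost every $\omega$ of size $m$,
$$\#K_\omega=\#\Big\{S\subseteq\{1,\dots,m\}:K\cap\bigcap_{i\in S}\partial h_i\ne\varnothing\Big\}.$$
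Let $\omega'=(h_1,\dots,h_{m-1})$. Almost surely $\omega$ is generic for $K$, and $\omega'$ is generic for $K\cap\partial h_m$. By this and convexity, an element of $K_{\omega'}$ has two extensions in $K_\omega$ exactly when it belongs to $(K\cap\partial h_m)_{\omega'}$. So $\#K_\omega=\#K_{\omega'}+\#(K\cap\partial h_m)_{\omega'}$, and the claim follows by induction.

For a Poisson process of intensity $t\mu/2$, the expected number of such sets $S$ of size $j$ is $(t/2)^j\Phi_j(K)$. ∎

**Examples 4.3.** In $\ell_1^d$, the number $\Phi_j(K)$ is the sum of the volumes of the projections of $K$ to the $j$-dimensional coordinate subspaces.

In $\ell_2^d$, Kubota's formula [SW08] shows that $\Phi_j$ is a constant multiple of $V_j$. To find the constant, take $K$ to be a unit $j$-cube. By homogeneity we may replace $\sigma$ with $\sqrt{\pi/2}$ times the standard Gaussian measure. A $j\times j$ standard Gaussian matrix has expected absolute determinant $j!\,\kappa_j/(2\pi)^{j/2}$. Hence $\Phi_j=2^{-j}\kappa_jV_j$.

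In Euclidean space, any failure of convexity produces homology in every positive degree.

**Lemma 4.4.** *Suppose that $X\subseteq\ell_2^d$ contains $x$ and $x'$ but not the segment between them. For each $n\ge1$ there is $c>0$ such that*
$$b_n(tX)\ge c\,t^{2d+2}e^{-C_d(n+2)|x-x'|t}\qquad\text{for all }t>0,$$
*where $C_d$ depends only on $d$.*

*Proof.* Let $B$ be the open ball of radius $2|x-x'|$ about $x$, enlarging $R$ if necessary. The half-spaces whose boundary meets $B$ have measure $C_d|x-x'|$. Choose a hyperplane $\Lambda$ perpendicular to the segment at a point outside $X$. Choose an open rectangular box $P$ around the segment, so thin that $\overline P\subseteq B$ and $\overline P\cap X\cap\Lambda=\varnothing$.

Consider the event that the barriers of level at most $n+1$ whose boundary meets $B$ are precisely the following:

- $2d$ barriers of level $0$, one close to each facet of $P$;
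- two barriers of level $n+1$, close to $\Lambda$ and oppositely oriented.

For any fixed meaning of "close", its probability satisfies the stated lower bound.

If the barriers are close enough, the first $2d$ enclose a cell $P'\subseteq B$ containing $x$ and $x'$. The last two divide $P'\cap X$ in the same way, and they separate $x$ from $x'$. By Lemma 3.4 and Example 3.7, the tuples in $P'$ contribute a direct summand $H_n(S^n)=\mathbb Z$. ∎

**Corollary 4.5.** *Let $X\subseteq\ell_2^d$ be compact, and fix any $n\ge1$ and $t>0$. Then $b_n(tX)=0$ if and only if $X$ is convex.* ∎

## 5 Betti numbers and Euler characteristics

Already for finite spaces, the alternating sum of the ranks of magnitude homology need not converge at a given scale. Leinster and Shulman treat such series in two ways. One is to sum in the Novikov topology, in which high powers of $q=e^{-t}$ are small. The other is to sum formally and evaluate the resulting rational function. We need a version of each.

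**Definition 5.1.** A series $\sum f_n(t)$ of real functions **converges in the Novikov sense** to $f(t)$ if, for every $\ell$ and all sufficiently large $n$,
$$f(t)-\sum_{j\le n}f_j(t)=O(e^{-\ell t})\qquad\text{as }t\to\infty.$$

For the second method, we approximate $\Pi_t$ by finite systems.

**Definition 5.2.** For $0\le s<1$, let $\Pi_{m,s}$ consist of $m$ independent barriers. Each has a half-space with law $\mu/W$, and an independent level equal to $k$ with probability
$$p_0(s)=\frac{1-s}{1+s},\qquad p_k(s)=2s^k\,\frac{1-s}{1+s}\quad(k\ge1).$$
Put $b_{n,m}(X;s)=\mathbb E\operatorname{rk}H_n(X;\Pi_{m,s})$.

**Lemma 5.3.** *Let $f$ be a measurable function of the barriers of level at most $L$, almost surely bounded by a polynomial in their number. Then $\mathbb Ef(\Pi_{m,s_m})\to\mathbb Ef(\Pi_t)$. In particular,*
$$b_{n,m}(X;s_m)\to b_n(tX).$$

*Proof.* We have $mp_0(s_m)\to tW/2$, and $mp_k(s_m)\to tW$ for $k\ge1$. So the numbers of barriers of levels $0,\dots,L$ converge in law to those of $\Pi_t$. The probability that they equal $n_0,\dots,n_L$ is at most $\prod_k(2tW)^{n_k}/n_k!$. Given these numbers, the half-spaces have the same law in both systems. Now use dominated convergence, and Lemma 3.4 for the last claim. ∎

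**Lemma 5.4.** *Each $b_{n,m}(X;s)$ is a rational function of $s$ whose Taylor series is divisible by $s^n$.*

*Proof.* By Lemma 3.4, it is a polynomial in $p_0(s),\dots,p_{n+1}(s)$. Each step of a nondegenerate tuple in $X_\omega$ crosses some hyperplane. So if the levels are $k_1,\dots,k_m$, then admissible nondegenerate tuples have dimension at most $\sum k_i$. The probability of these levels is divisible by $s^{\sum k_i}$. ∎

**Definition 5.5.** The $m$th **Euler characteristic** of $X$ is
$$\chi_m(X;s)=\sum_n(-1)^nb_{n,m}(X;s)\in\mathbb R[[s]].$$
We will see that it is a rational function. The **regularized Euler characteristic** at scale $t$ is
$$\chi(tX)=\lim_{m\to\infty}\chi_m(X;s_m).$$

By Lemma 5.3, this is the series $\sum(-1)^nb_n(tX)$ with the sum over $n$ performed before the limit in $m$.

To compute it, fix a generic arrangement $\omega$ of size $m$. For a function $f$ of barrier systems, let $\langle f\rangle_\omega$ be its average over the $2^m$ ways of reversing half-spaces of $\omega$, and over the levels with weights $\prod_ip_{k_i}(s)$. This makes sense in $\mathbb R[[s]]$, and also for real $s\in[0,1)$ when $f$ is bounded in the levels. In the latter case $\mathbb Ef(\Pi_{m,s})=\mathbb E\langle f\rangle_\omega$.

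For $k\ge1$, a level is at least $k$ with probability $2s^k/(1+s)$. A tuple that crosses a hyperplane $c\ge1$ times therefore respects it with average probability $(s^c+s^{c+1})/(1+s)=s^c$. The same formula holds for $c=0$. So if the points $x_p$ lie in open cells,
$$\big\langle\,\mathbf 1\{(x_0,\dots,x_n)\text{ is admissible}\}\,\big\rangle_\omega=\prod_{p=1}^nZ_s\big(\omega(x_{p-1}),\omega(x_p)\big).\tag{5.6}$$

## 6 Stochastic magnitude homology categorifies outer magnitude

**Theorem 6.1.** *Let $X$ be a nonempty compact subset of a finite-dimensional subspace of $L_1$. Each $\chi_m(X;s)$ is a rational function with no poles in $[0,1)$. For every $t>0$, the regularized Euler characteristic exists and*
$$\chi(tX)=\mathrm{Mag}^+(tX).$$

*Proof.* Fix a generic $\omega$, and let $Z$ be the restriction of $Z_s$ to $X_\omega$. As in Lemma 3.4, replace $X$ by one point from each open cell that it meets. For each choice of levels and reversals, the normalized chain complex is then finite, and has the same Euler characteristic as its homology. Only finitely many choices contribute to each power of $s$. Hence (5.6) gives
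$$\sum_n(-1)^n\langle\operatorname{rk}H_n\rangle_\omega=\sum_n(-1)^n\,\mathbf 1^{\mathsf T}(Z-I)^n\mathbf 1=\mathrm{Mag}(X_\omega;s)$$
in $\mathbb R[[s]]$. The right-hand side is rational, and has no poles in $[0,1)$ by positive definiteness.

There are only finitely many possibilities for $X_\omega$, so taking expectations gives the identity of rational functions $\chi_m(X;s)=\mathbb E\,\mathrm{Mag}(X_{\omega_m};s)$. Theorem 2.11 completes the proof. ∎

Combining this with Theorem 2.13 gives the usual magnitude.

**Corollary 6.2.** *If $X\subseteq\ell_1^d$ is a compact set with the segment property, such as a Lipschitz domain, then $\chi(tX)=\mathrm{Mag}(tX)$ for all $t>0$.* ∎

**Corollary 6.3.** *For every compact convex $K$ and $t>0$,*
$$\mathrm{Mag}^+(tK)=b_0(tK)=\sum_{j=0}^d(t/2)^j\Phi_j(K).$$
*In Euclidean space this equals $\sum_j4^{-j}\kappa_jV_j(K)\,t^j$.*

*Proof.* By Theorem 4.2 we have $\chi_m=b_{0,m}$. Apply Lemma 5.3, Theorem 6.1 and Examples 4.3. ∎

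**Remark 6.4.** Let $A$, $B$ and $A\cup B$ be compact and convex. A cell that meets both $A$ and $B$ meets $A\cap B$. So by Theorem 4.2, stochastic magnitude homology has a Mayer–Vietoris sequence for such pairs. In Euclidean space the homology of [LS21] has one too, since for a convex set it is just the free abelian group on the points.

The Euler characteristic of any theory with this sequence, for any additive notion of rank, is a valuation on convex sets. A monotone valuation invariant under rigid motions is a linear combination of intrinsic volumes [Sch14, Chapter 6], and hence is polynomial under dilation. But the usual magnitude function of the ball in $\ell_2^5$ is not a polynomial [BC18]. So it is not the Euler characteristic of any such theory.

We now ask when the regularization can be removed. Suppose that $X$ is the disjoint union of compact convex sets $K_1,\dots,K_r$; this class contains both the finite and the convex sets. A **jump** of a tuple is a step from one $K_i$ to another. Let $F_k\subseteq N_\Pi X$ be the simplicial subset of tuples with at most $k$ jumps. We first bound the degrees in which $F_k$ has homology, independently of the number of barriers.

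For compact convex sets $Q_0,\dots,Q_k$, define a chain complex $C_\alpha^\beta(Q_0,\dots,Q_k)$ as follows. A basis element is a tuple that lifts to $[\alpha,\beta]$, divided into $k+1$ consecutive nonempty blocks lying in $Q_0,\dots,Q_k$. Its degree is one less than its number of entries. The differential is the usual alternating sum, omitting deletions that would empty a block.

**Lemma 6.5.** *If $\omega$ is generic for each $Q_i$, then $C_\alpha^\beta(Q_0,\dots,Q_k)$ has no homology above degree $(d+1)k$.*

*Proof.* The case $k=0$ is Lemma 4.1. Let $k\ge1$, and assume the result for $k-1$ and all $\alpha,\beta$. Write $C$ for the given complex and $C'=C_\alpha^\beta(Q_1,\dots,Q_k)$. For a basis element $\tau$ of $C'$, let $\beta(\tau)$ be the first term of its greatest lift. The blocks that can precede $\tau$ are exactly the simplices of $N_\alpha^{\beta(\tau)}Q_0$. Let $U\subseteq C'$ be the subcomplex spanned by those $\tau$ for which there is such a block.

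Define $C\to U$ by deleting the first block if it has one entry, and sending all other basis elements to zero. This map lowers degree by one and anticommutes with the differentials. Filter both sides by the degree of $\tau$. On the graded pieces, the map is the sum of the augmentations of the $N_\alpha^{\beta(\tau)}Q_0$. Lemma 4.1 therefore gives $H_n(C)\cong H_{n-1}(U)$.

Next we resolve $U$, in the manner of the cellular resolutions of [NPS02]. Choose a point of $Q_0$ in each open cell that it meets, and let $P$ be the convex hull of these points. Triangulate $P$ so that each simplex lies in a closed side of every $h_i$. For a simplex $\rho$, let $S(\rho)$ be the set of $i$ such that $\rho$ is not contained in the closed side $\alpha_i$ of $h_i$. Passing to a face can only shrink $S(\rho)$. So
$$\widetilde U=\bigoplus_\rho\ \rho\otimes C_{\alpha+e_{S(\rho)}}^\beta(Q_1,\dots,Q_k)$$
is a subcomplex of $C_*(P)\otimes C'$.

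The element $\rho\otimes\tau$ occurs in $\widetilde U$ exactly when $\alpha+e_{S(\rho)}\le\beta(\tau)$. Equivalently $\rho\subseteq P_\tau$, where $P_\tau$ is the part of $P$ lying in the closed side $\alpha_i$ of $h_i$ for every $i$ with $\beta(\tau)_i=\alpha_i$. This is a convex subcomplex of $P$, and by genericity it is nonempty exactly when $\tau\in U$. Filtering again by the degree of $\tau$ shows that the augmentation $\widetilde U\to U$ is a quasi-isomorphism.

Finally, filter $\widetilde U$ by $\dim\rho\le d$. By the inductive hypothesis, it has no homology above degree $d+(d+1)(k-1)$. Hence $C$ has none above degree $(d+1)k$. ∎

**Corollary 6.6.** *If the finite subarrangements of $\Pi$ are generic for each $K_i$, then $H_n(F_k)=0$ for $n>(d+1)k$.*

*Proof.* As in Lemma 3.4, we may take $\Pi$ to be finite. The unnormalized relative chain complex of $(F_j,F_{j-1})$ is then a direct sum of complexes $C_\alpha^\beta(K_{i_0},\dots,K_{i_j})$, with consecutive indices distinct. Apply Lemma 6.5 for each $j\le k$. ∎

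**Theorem 6.7.** *Let $X$ be a finite disjoint union of compact convex sets in a finite-dimensional subspace of $L_1$. There is $c>0$ such that, for each sufficiently large $n$,*
$$\mathrm{Mag}^+(tX)=\sum_{j=0}^n(-1)^jb_j(tX)+O(e^{-cnt})\qquad\text{as }t\to\infty.$$
*Thus $\sum(-1)^nb_n(tX)$ converges in the Novikov sense to $\mathrm{Mag}^+(tX)$.*

*Proof.* By Corollary 6.3 we may assume that $r\ge2$. We compare both sides with the expected Euler characteristic of $F_k$.

The proof of Lemma 3.4 applies to $F_k$, with $X_\omega$ replaced by the disjoint union $Y=\coprod_i(K_i)_\omega$. By Corollary 6.6, the Euler characteristic $\chi(F_k)$ is therefore almost surely defined. It depends only on the barriers of level at most $(d+1)k+1$, and it is bounded by a polynomial in their number.

If $x$ and $x'$ lie in different components, the hyperplanes that strictly separate sufficiently small balls about $x$ and $x'$ have positive measure. By compactness, there are reversal-invariant sets $A_1,\dots,A_L\subseteq\mathcal H$ of positive measure such that every such pair is separated by all the members of some $A_l$. Put $\gamma=\min_l\mu(A_l)$.

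*Step 1: the average of $\chi(F_k)$.* Fix $\omega$ of size $m$, generic for each $K_i$. Write the matrix $(s^{\delta(y,y')})_{y,y'\in Y}$ as $D+G$, where $D$ consists of the $r$ diagonal blocks. For given levels, there are only finitely many admissible nondegenerate tuples in $Y$ with at most $k$ jumps. Count them using (5.6). A step within a component contributes a factor $-(D-I)$ and a jump contributes $-G$, so
$$\langle\chi(F_k)\rangle_\omega=\sum_{j=0}^k(-1)^j\,\mathbf 1^{\mathsf T}D^{-1}(GD^{-1})^j\,\mathbf 1\tag{6.8}$$
in $\mathbb R[[s]]$. The left-hand side is a polynomial in finitely many of the functions $p_i(s)$, and $D$ is positive definite for $0\le s<1$. So (6.8) also holds for these real values of $s$.

Put $\xi=D^{-1/2}\mathbf 1$ and $T=D^{-1/2}GD^{-1/2}$. The right-hand side of (6.8) is then $\sum_{j\le k}\xi^{\mathsf T}(-T)^j\xi$, and $|\xi|^2=\sum_i\mathrm{Mag}((K_i)_\omega;s)$.

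*Step 2: a bound on $T$ independent of $m$.* Take $s=s_m$ and put $I_l=\{i:h_i\in A_l\}$. Call $\omega$ *good* if $\#I_l\ge m\gamma/(2W)$ for every $l$. A random arrangement is good with probability tending to $1$. For good $\omega$ the sets $(K_i)_\omega$ are disjoint, so $Y=X_\omega$ and
$$\mathrm{Mag}(X_\omega;s)=\xi^{\mathsf T}(I+T)^{-1}\xi.$$

Let $v$ and $v'$ be supported on different sets $(K_i)_\omega$. If $S$ meets every $I_l$, then $v_S$ and $v'_S$ have disjoint supports. So only sets $S$ that miss some $I_l$ contribute to (2.9).

Restricting (2.9) to the sets that miss $I_l$ replaces the tensor factor $sJ+(1-s)I$ by $sJ$ in each coordinate of $I_l$. Since $J\le2I$ as quadratic forms,
$$sJ\le\frac{2s}{1+s}\big(sJ+(1-s)I\big),\qquad\text{and}\qquad\frac{2s}{1+s}\le e^{-tW/(2m)}.$$
The restricted quadratic form is therefore at most $e^{-\gamma t/4}$ times the full one. By Cauchy–Schwarz,
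$$|v^{\mathsf T}Z_sv'|\le Le^{-\gamma t/4}\,(v^{\mathsf T}Z_sv)^{1/2}(v'^{\mathsf T}Z_sv')^{1/2}.$$
This bounds each block of $T$, so $T$ has operator norm at most $\eta=rLe^{-\gamma t/4}$.

Take $t$ so large that $\eta\le\frac12$. For good $\omega$, the geometric series gives
$$\big|\mathrm{Mag}(X_\omega;s_m)-\langle\chi(F_k)\rangle_\omega\big|\le2\eta^{k+1}|\xi|^2.$$
Now take expectations and let $m\to\infty$. The arrangements that are not good contribute nothing in the limit, because the magnitudes are bounded and, by Lemma 5.3, so is the second moment of $\chi(F_k)$. Theorem 2.11 and Lemma 5.3 give, for the system $\Pi_t$,
$$\big|\mathrm{Mag}^+(tX)-\mathbb E\chi(F_k)\big|\le2\eta^{k+1}\sum_i\mathrm{Mag}^+(tK_i).\tag{6.9}$$
The last sum is a polynomial in $t$, by Corollary 6.3.

*Step 3: comparison with the Betti numbers.* If $F_k\ne N_{\Pi_t}X$, then some admissible tuple has more than $k$ jumps. For some $l$, it crosses every member of $A_l$ more than $k/L$ times. So $\Pi_t$ has no barrier $(h,j)$ with $h\in A_l$ and $1\le j\le k/L$. Hence
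$$\mathbb P(F_k\ne N_{\Pi_t}X)\le Le^{-\gamma\lfloor k/L\rfloor t}.$$

Given $n$, take $k=\lfloor n/(d+1)\rfloor$. When $F_k=N_{\Pi_t}X$, Corollary 6.6 gives
$$\chi(F_k)=\sum_{j\le n}(-1)^j\operatorname{rk}H_j(X;\Pi_t).$$
In any case, both sides have second moments bounded by polynomials in $t$. By Cauchy–Schwarz, their expectations differ by at most a polynomial times $e^{-\gamma\lfloor k/L\rfloor t/2}$. Together with (6.9), this proves the theorem. ∎

In Euclidean space the hypothesis cannot be weakened. So the Euler characteristic equals the outer magnitude whenever it converges in the Novikov sense.

**Corollary 6.10.** *For compact $X\subseteq\ell_2^d$, the series $\sum(-1)^nb_n(tX)$ converges in the Novikov sense if and only if $X$ is a finite disjoint union of compact convex sets. In that case it converges to $\mathrm{Mag}^+(tX)$.*

*Proof.* One direction is Theorem 6.7. If the series converges, then $b_n(tX)=O(e^{-t})$ for some $n\ge1$. By Lemma 4.4, there is $\varepsilon>0$ such that $X$ contains the segment between any two of its points at distance less than $\varepsilon$. So $X$ has finitely many components, each of them compact and locally convex. A closed, connected, locally convex subset of $\mathbb R^d$ is convex, by the Tietze–Nakajima theorem [Val64]. ∎

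## 7 Open problems

1. For a general compact set, Theorem 6.1 sums over degrees before letting the number of barriers tend to infinity. Can $\mathrm{Mag}^+(tX)$ be recovered from the numbers $b_n(tX)$ alone, for instance by Borel summation when $X$ is a smooth domain?
2. Which compact Euclidean sets satisfy $\mathrm{Mag}^+=\mathrm{Mag}$? Does equality hold whenever the one-dimensional Hausdorff measure is zero?
3. Is the formula of Corollary 6.3 asymptotically correct for smooth domains that are not convex, and to what order?
4. Stochastic magnitude homology is functorial for inclusions, but it uses the hyperplanes of an ambient space. Is there a version for abstract metric spaces, or other enriched categories, that is functorial for all enriched functors?
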